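\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\n}{\nabla}

\begin{document}

\title[Least area spheres and orthogonal bisectional curvature]{Spheres of least area and positive orthogonal bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a compact K\"ahler manifold $M^n$ with positive orthogonal bisectional curvature is biholomorphic to $\PP^n$. The biholomorphism is written down directly, as an exponential map along holomorphic spheres of least area.
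\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

Mori \cite{Mori} and Siu--Yau \cite{SY} proved Frankel's conjecture that $\PP^n$ is the only compact K\"ahler manifold with positive bisectional curvature. It turned out later that positivity is needed only for orthogonal pairs of vectors (Definition \ref{def}). Chen \cite{Chen} showed this by the K\"ahler--Ricci flow when $c_1(M)>0$, and Gu--Zhang \cite{GZ} removed that assumption. Wilking \cite{Wil} gave another flow argument. These proofs reduce the following statement to Frankel's conjecture.

\begin{thm}\label{main}
A compact connected K\"ahler manifold $M$ of dimension $n\geq2$ with positive orthogonal bisectional curvature is biholomorphic to $\PP^n$.
\end{thm}

Feng, Liu and Wan \cite{FLW} avoided the flow by adapting the proof of Siu--Yau. They obtain $b_2(M)=1$ and $c_1(M)>0$ from a Bochner formula, and $\pi_1(M)=0$ from theorems of Yau and Kobayashi. They then decompose a generator of $\pi_2(M)$ into minimal spheres, use the deformation and surgery argument of \cite[Proposition 3 and \S6]{SY} to show that only one sphere occurs, and apply the Kobayashi--Ochiai theorem \cite{KO}. Given $c_1(M)>0$ and \cite[Lemma 2.2]{FLW}, one may instead appeal to the algebraic characterizations of $\PP^n$ in \cite{Mori,CMSB,Keb}. These rest on the existence of rational curves on Fano manifolds, proved by reduction modulo $p$ or, recently, by analysis \cite{DGX}.

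The proof given here needs none of these steps. In place of a generator of $\pi_2(M)$ we take a holomorphic sphere of least area. Such spheres cannot bubble, and the maximum principle shows that they are immersed and have degree $n+1$. We can then choose one of them, $f_v$, with each initial velocity $v\neq0$ at a point $x$, in such a way that
\[
[t:v]\longmapsto f_v(1/t)
\]
is a biholomorphism from $\PP(\CC\oplus T_x^{1,0}M)$ to $M$. Apart from textbook material we use three general facts, none of which involves curvature: the existence of one minimizing sphere, Gromov compactness, and the smoothness of unobstructed deformations. We use no Hodge theory or vanishing theorem on $M$, and we do not need to know that $M$ is projective.

Much of the argument has earlier sources. Producing holomorphic spheres by the second variation is the idea of \cite{SY}. Theorem \ref{stable} merges Theorem 1.2 and Lemma 2.2 of \cite{FLW} into one computation; the orthogonality behind it is credited there to Siu and Futaki. The diameter bound in Proposition \ref{exist} appears in \cite{NZ}. The plan of studying minimal rational curves through a point by their tangent directions is Mori's, as are the bound in Proposition \ref{degree} and the use of $H^1(\PP^{n-1},\OO(1))=0$. The closing degree count also occurs in \cite{Keb}. What this note adds is the combination of these ideas through least area, together with two shortcuts. An argument with Taylor coefficients replaces bend-and-break on ruled surfaces, and the formula above replaces the construction and contraction of a $\PP^1$-bundle.

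Section 1 treats stable harmonic spheres. Section 2 studies the spheres of least area and proves Theorem \ref{main}.

\section{Stable Harmonic Spheres}

In this section we recall the second variation of the energy, and deduce that a stable sphere is holomorphic up to conjugation and has unobstructed deformations.

Let $M$ be a compact K\"ahler manifold with K\"ahler form $\omega$ and complex structure $J$. We extend the metric to a Hermitian product $\langle\cdot,\cdot\rangle$ on $TM\otimes\CC$, linear in the first variable. We put $R(A,B)=[\n_A,\n_B]-\n_{[A,B]}$ and $R(A,B,C,D)=\langle R(A,B)C,\bar D\rangle$.

Let $f:\PP^1\to M$ be harmonic, and let $w=\sigma+i\tau$ be a local coordinate on $\PP^1$. Set
\[
E=f^*T^{1,0}M,\qquad X=(f_w)^{1,0},\qquad Y=(f_{\bar w})^{1,0},
\]
so that $f_w=X+\bar Y$ and $f_{\bar w}=\bar X+Y$. As $\n$ preserves types, the harmonic map equation gives
\begin{equation}\label{harm}
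\n_{\bar w}X=0,\qquad \n_wY=0.
\end{equation}
The operator $\n_{\bar w}$ defines a holomorphic structure on $E$ \cite{KM}, which is the usual one if $f$ is holomorphic. Thus $X\,dw$ is a holomorphic $E$-valued form. It either vanishes identically or has finitely many zeros.

The Hessian of the energy at $f$, extended as a Hermitian form to sections $s$ of $f^*TM\otimes\CC$, is
\[
I(s)=\int_{\PP^1}\Big(|\n_\sigma s|^2+|\n_\tau s|^2-\big\langle R(s,f_\sigma)f_\sigma+R(s,f_\tau)f_\tau,\,s\big\rangle\Big)\,d\sigma\,d\tau .
\]
We call $f$ \emph{stable} if $I\geq0$. A map that minimizes energy in its homotopy class is stable. This applies to every holomorphic map, since the energy is at least $\int f^*\omega$, with equality for holomorphic maps.

Integration by parts and the Bianchi identity give, respectively,
\begin{align*}
4\int_{\PP^1}|\n_ws|^2\,d\sigma\,d\tau&=\int_{\PP^1}\Big(|\n_\sigma s|^2+|\n_\tau s|^2+i\langle R(f_\sigma,f_\tau)s,s\rangle\Big)\,d\sigma\,d\tau,\\
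4R(s,f_{\bar w})f_w&=R(s,f_\sigma)f_\sigma+R(s,f_\tau)f_\tau+iR(f_\sigma,f_\tau)s .
\end{align*}
If $s$ is a section of $E$, the K\"ahler symmetries give $\langle R(s,f_{\bar w})f_w,s\rangle=R(s,\bar s,X,\bar X)$. We obtain the following case of a formula of Micallef--Moore \cite{MM}:
\begin{equation}\label{index}
I(s)=4\int_{\PP^1}\Big(|\n_ws|^2-R(s,\bar s,X,\bar X)\Big)\,d\sigma\,d\tau .
\end{equation}

\begin{defn}\label{def}
Let $\dim M\geq2$. The \emph{orthogonal bisectional curvature} of $M$ is \emph{positive} if $R(A,\bar A,B,\bar B)>0$ whenever $A,B\in T^{1,0}M$ are nonzero and orthogonal.
\end{defn}

\begin{thm}\label{stable}
Suppose that $M$ has positive orthogonal bisectional curvature, and let $f:\PP^1\to M$ be a nonconstant stable harmonic map. Then $f$ is holomorphic or antiholomorphic. If it is holomorphic, then $H^1(\PP^1,E(-2))=0$.
\end{thm}

\begin{proof}
We may assume that $f$ is not antiholomorphic, so that $X$ has finitely many zeros. We claim that \emph{every section $s$ of $E$ with $\n_ws=0$ vanishes}. Indeed, by \eqref{harm} the form $\langle X,s\rangle\,dw$ is holomorphic on $\PP^1$, hence zero. So $s$ is orthogonal to $X$ everywhere, and \eqref{index} gives $I(s)<0$ unless $s\equiv0$.

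Let $\eta\,\partial_w$ be a nonzero holomorphic vector field on $\PP^1$. By \eqref{harm} the claim applies to $s=\bar\eta Y$. Hence $Y\equiv0$, and $f$ is holomorphic.

Any holomorphic section of $E^*$ has the form $\langle\cdot,s\rangle$ with $\n_ws=0$. So the claim also gives $H^0(\PP^1,E^*)=0$, and $H^1(\PP^1,E(-2))=0$ by Serre duality.
\end{proof}

\section{The Proof of Theorem \ref{main}}

From now on $M$ is as in Theorem \ref{main}. A \emph{holomorphic sphere} is a nonconstant holomorphic map $f:\PP^1\to M$, and its area is $\int f^*\omega$. These are the three results that we quote.

\begin{enumerate}
\item[(A)] (Sacks--Uhlenbeck \cite[Theorem 5.9]{SU}.) If $\pi_2(M)\neq0$, some homotopically nontrivial smooth map $\PP^1\to M$ minimizes energy in its homotopy class.

\item[(B)] (Gromov \cite{Gro}; see \cite[Chapter 5]{MS}.) Suppose that the areas of a sequence of holomorphic spheres converge to $a<\infty$. Then either a subsequence, reparametrized by M\"obius transformations, converges smoothly to a holomorphic sphere, or $a$ is the sum of the areas of two or more holomorphic spheres.

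\item[(C)] (Kodaira \cite{Kod}, Douady \cite{Dou}.) Near a holomorphic sphere $f$ with $H^1(\PP^1,E)=0$, the holomorphic maps $\PP^1\to M$, with the uniform topology, form a complex manifold with tangent space $H^0(\PP^1,E)$ at $f$. A map $p\mapsto f_p$ into this manifold is holomorphic if and only if $f_p(w)$ is holomorphic in $(p,w)$.
\end{enumerate}

\begin{prop}\label{exist}
There is a holomorphic sphere in $M$.
\end{prop}

\begin{proof}
Let $\kappa>0$ be the minimum of $R(A,\bar A,B,\bar B)$ over orthonormal pairs in $T^{1,0}M$. Let $\gamma$ be a minimizing unit speed geodesic of length $\ell$ in the universal cover $\widetilde M$. Choose a parallel unit field $e$ along $\gamma$ orthogonal to $\gamma'$ and $J\gamma'$. The sectional curvatures of $\gamma'\wedge e$ and $\gamma'\wedge Je$ add up to an orthogonal bisectional curvature, so their sum is at least $\kappa$. Adding the second variations of $\gamma$ along $\sin(\pi t/\ell)e$ and $\sin(\pi t/\ell)Je$, we get $2\pi^2/\ell^2\geq\kappa$.

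Thus $\widetilde M$ is compact, and its K\"ahler class is nonzero. By the Hurewicz theorem, $\pi_2(M)\cong H_2(\widetilde M,\mathbb Z)\neq0$. By Theorem \ref{stable}, the map given by (A) is holomorphic, possibly after replacing $w$ by $\bar w$.
\end{proof}

Let $a$ be the infimum of the areas of holomorphic spheres. For this value of $a$ the second alternative in (B) is impossible, since it would give $a>0$ and $a\geq2a$. Hence the infimum is attained. We call a holomorphic sphere of area $a$ a \emph{line}, and write $\LL$ for the set of lines.

\begin{lemma}\label{compact}
For any sequence $f_k\in\LL$ there are M\"obius transformations $\varphi_k$ fixing $0$ such that a subsequence of $f_k\circ\varphi_k$ converges in $\LL$. If $f_k(0)=x$ and $f_k(\infty)=y$ for fixed points $x\neq y$, we may take $\varphi_k(w)=\lambda_kw$ with $\lambda_k\in\CC^*$.
\end{lemma}

\begin{proof}
By (B), after passing to a subsequence, $f_k\circ\psi_k\to g\in\LL$ for some M\"obius transformations $\psi_k$. We may assume that $p_k=\psi_k^{-1}(0)\to p$ and $q_k=\psi_k^{-1}(\infty)\to q$. Choose a convergent sequence of M\"obius transformations $\chi_k$ with $\chi_k(0)=p_k$, and put $\varphi_k=\psi_k\circ\chi_k$. In the second situation $g(p)=x$ and $g(q)=y$, so $p\neq q$. We can then also arrange that $\chi_k(\infty)=q_k$, so that $\varphi_k$ fixes both $0$ and $\infty$.
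\end{proof}

Every line is stable, so it satisfies $H^1(\PP^1,E(-2))=0$ by Theorem \ref{stable}. It follows that $H^1(\PP^1,E)=0$. It also follows that a holomorphic section of $E$ can be found with any given values at $0$ and $\infty$, or with any given $1$-jet at $0$. Since area is a homotopy invariant, (C) shows that $\LL$ is a complex manifold and that
\begin{equation}\label{ev}
f\mapsto(f(0),f(\infty))\in M\times M,\qquad f\mapsto(f(0),f'(0))\in T^{1,0}M
\end{equation}
are holomorphic submersions. The fibres of both maps have dimension $h^0(E(-2))$ at $f$. By Riemann--Roch this number equals $\deg E-n$.

\begin{prop}\label{degree}
Every line $f$ is an immersion and satisfies $h^0(E(-2))=1$, that is, $\deg E=n+1$.
\end{prop}

\begin{proof}
Reparametrize $f$ so that $x=f(0)$ and $y=f(\infty)$ are distinct and $df\neq0$ at $\infty$. Let $Z$ be the connected component containing $f$ of the manifold $\{g\in\LL: g(0)=x,\ g(\infty)=y\}$. The group $\CC^*$ acts on $Z$ by $g(w)\mapsto g(\lambda w)$. By Lemma \ref{compact}, the modulus of an invariant holomorphic function on $Z$ attains its maximum. So every such function is constant.

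Choose holomorphic coordinates centred at $x$. Choose also a holomorphic function $\zeta$ near $y$ such that $\zeta\circ f$ has a simple zero at $\infty$. For $g\in Z$ write
\[
g(w)=\sum_{j\geq1}A_j(g)\,w^j\ \text{ near }0,\qquad \zeta(g(w))=B(g)\,w^{-1}+O(w^{-2})\ \text{ near }\infty .
\]
The coefficients are holomorphic on $Z$, and $B(f)\neq0$. The action of $\lambda$ multiplies $A_j$ by $\lambda^j$ and $B$ by $\lambda^{-1}$. Therefore each $B^jA_j:Z\to\CC^n$ is constant.

If $B(g)\neq0$, rescale $g$ so that $B(g)=B(f)$. Then $A_j(g)=A_j(f)$ for all $j$, and so $g=f$. Thus the open set $\{B\neq0\}$ of $Z$ is the $\CC^*$-orbit of $f$, and $h^0(E(-2))=\dim Z\leq1$.

On the other hand, $df$ is a nonzero section of $E\otimes K_{\PP^1}\cong E(-2)$. Hence $h^0(E(-2))=1$. If $df$ vanished at a point, multiplying it by a rational function whose only pole is a simple one at that point would give a second independent section. So $f$ is an immersion.
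\end{proof}

Fix a point $x$ that lies on a line. Fix holomorphic coordinates centred at $x$, and use them to identify $T_x^{1,0}M$ with $\CC^n$.

\begin{prop}\label{family}
There are lines $f_v$, depending holomorphically on $v\in\CC^n\setminus\{0\}$, such that
\[
f_v(0)=x,\qquad f_v'(0)=v,\qquad f_{\lambda v}(w)=f_v(\lambda w)\quad\text{for all }\lambda\in\CC^*.
\]
\end{prop}

\begin{proof}
Let $\LL_x=\{f\in\LL:f(0)=x\}$, and write $f(w)=A_1w+A_2w^2+\cdots$ for $f\in\LL_x$. By \eqref{ev} and Proposition \ref{degree}, $A_1$ is a submersion from $\LL_x$ to $\CC^n\setminus\{0\}$ with one-dimensional fibres. The group $G$ of transformations $w\mapsto\lambda w/(1-cw)$, with $\lambda\in\CC^*$ and $c\in\CC$, acts on $\LL_x$ by reparametrization. Its effect on the first two coefficients is
\begin{equation}\label{jet}
(A_1,A_2)\longmapsto(\lambda A_1,\ \lambda^2A_2+\lambda cA_1).
\end{equation}
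Since $A_1\neq0$, the pair $(\lambda,c)$ can be recovered continuously from the two sides of \eqref{jet}. So the action is free and proper. Hence $N=\LL_x/G$ is a complex manifold of dimension $n-1$, and $\LL_x\to N$ has local holomorphic sections. By Lemma \ref{compact}, $N$ is compact. The submersion $N\to\PP^{n-1}$ induced by $A_1$ is therefore a covering. As $\PP^{n-1}$ is simply connected, this covering has a holomorphic section $S$.

For $v\neq0$, consider the lines in the orbit $S([v])$ that have $A_1=v$. By \eqref{jet}, their coefficients $A_2$ fill out a coset $q(v)\in\CC^n/\CC v$, and $q(\lambda v)=\lambda^2q(v)$. Local sections of $\LL_x\to N$ show that $q$ is holomorphic. In other words, $q$ is a section of the last bundle in the twisted Euler sequence
\[
0\longrightarrow\OO(1)\stackrel{v}{\longrightarrow}\OO(2)^{\oplus n}\longrightarrow T\PP^{n-1}(1)\longrightarrow0 .
\]
Since $H^1(\PP^{n-1},\OO(1))=0$, it lifts to a homogeneous quadratic map $Q:\CC^n\to\CC^n$.

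Let $f_v$ be the unique line in $S([v])$ with $(A_1,A_2)=(v,Q(v))$. It depends holomorphically on $v$, because it is obtained from a local section by solving \eqref{jet} for $\lambda$ and $c$. The line $f_v(\lambda w)$ lies in $S([v])$ and has coefficients $(\lambda v,Q(\lambda v))$, so it equals $f_{\lambda v}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $o=[1:0]\in\PP(\CC\oplus\CC^n)=\PP^n$, and define
\[
F:\PP^n\setminus\{o\}\longrightarrow M,\qquad F([t:v])=f_v(1/t).
\]
By Proposition \ref{family}, $F$ is well defined and holomorphic, and $F([1:wv])=f_v(w)$. As $w\to0$, we have $f_v(w)\to x$ uniformly for $|v|=1$. So $F$ extends holomorphically to $\PP^n$ with $F(o)=x$. Moreover $dF_o(v)=f_v'(0)=v$, so $dF_o$ is invertible.

The Jacobian $\det dF$ is a section of $K_{\PP^n}\otimes F^*K_M^{-1}$. On each projective line through $o$, the map $F$ restricts to one of the $f_v$. By Proposition \ref{degree}, the bundle therefore has degree $-(n+1)+(n+1)=0$ on that line. The Jacobian is nonzero at $o$, so it has no zero on the line. These lines cover $\PP^n$. Hence $F$ is a local biholomorphism and, by compactness, the universal covering of $M$.

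A nontrivial deck transformation would be an automorphism of $\PP^n$ without fixed points. There is none, since every linear map of $\CC^{n+1}$ has an eigenvector. Thus $F$ is a biholomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen} X. X. Chen, \emph{On K\"ahler manifolds with positive orthogonal bisectional curvature}, Adv. Math. 215 (2007), 427--445.

\bibitem{CMSB} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002), 1--88.

\bibitem{Dou} A. Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier 16 (1966), 1--95.

\bibitem{DGX} Y.-H. Du, B. Guo and S.-Y. Xie, \emph{Analytic construction of rational curves on Fano manifolds}, arXiv:2609.11612.

\bibitem{FLW} H. Feng, K. Liu and X. Wan, \emph{Compact K\"ahler manifolds with positive orthogonal bisectional curvature}, arXiv:1710.10240.

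\bibitem{Gro} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{GZ} H.-L. Gu and Z.-H. Zhang, \emph{An extension of Mok's theorem on the generalized Frankel conjecture}, Sci. China Math. 53 (2010), 1253--1264.

\bibitem{Keb} S. Kebekus, \emph{Characterizing the projective space after Cho, Miyaoka and Shepherd-Barron}, arXiv:math/0107069.

\bibitem{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem{Kod} K. Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. 75 (1962), 146--162.

\bibitem{KM} J.-L. Koszul and B. Malgrange, \emph{Sur certaines structures fibr\'ees complexes}, Arch. Math. 9 (1958), 102--109.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

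\bibitem{MM} M. J. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. 127 (1988), 199--227.

\bibitem{Mori} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979), 593--606.

\bibitem{NZ} L. Ni and F. Zheng, \emph{Comparison and vanishing theorems for K\"ahler manifolds}, arXiv:1802.08732.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.

\bibitem{SY} Y.-T. Siu and S.-T. Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. 59 (1980), 189--204.

\bibitem{Wil} B. Wilking, \emph{A Lie algebraic approach to Ricci flow invariant curvature conditions and Harnack inequalities}, J. Reine Angew. Math. 679 (2013), 223--247.

\end{thebibliography}

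\end{document}
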